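\documentclass[11pt]{amsart}

\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\tn}{\tilde\nu}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}

\title{On the Additive Thom--Sebastiani Property of Power $b$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

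\begin{document}

\begin{abstract}
L\H{o}rincz and Yang proved a Thom--Sebastiani formula for the stable multiplicities of the roots of the power $b$-functions of $f(x)+g(y)$, assuming that $g$ is Euler-homogeneous. We show that the formula is false without this assumption, by an explicit sextic. On the other hand, for arbitrary $f$ and $g$ it holds for $f+cg$ with only finitely many exceptional constants $c$, and it holds for all $c\neq0$ after passing to convex hulls. As an application, we find the multiplicity of the largest root of the reduced Bernstein--Sato polynomial of $f+g$ in each class modulo $\Z$, and we extend this to singular ambient varieties.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Convention}
The letters $X$ and $Y$ stand for nonsingular integral affine complex varieties, and $D$ for the ring of differential operators of the variety under discussion. We put $\N=\{0,1,2,\dots\}$. The maximum of the empty set is $0$.

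\section{Introduction}\label{introduction}

Let $f$ be a non-zero, non-invertible regular function on $X$. For $k\geq1$, the \emph{$k$-th power $b$-function} $b_f^{(k)}(s)$ is the monic generator of the ideal of polynomials $b(s)$ satisfying
\begin{equation}\label{eq:def}
b(s)f^s\in D[s]\cdot f^{s+k}.
\end{equation}
Thus $b_f^{(1)}=b_f$ is the Bernstein--Sato polynomial, and $b_f^{(k)}(ks)$ is a constant multiple of $b_{f^k}(s)$. We write $\tb_f(s)=b_f(s)/(s+1)$ and $m_{f,\alpha}=\mult_{s=-\alpha}\tb_f(s)$.

L\H{o}rincz and Yang \cite{LY26} studied the \emph{stable multiplicities}
\[
\nu_{f,\alpha}=\lim_{k\to\infty}\mult_{s=-\alpha}b_f^{(k)}(s),
\qquad
\tn_{f,\alpha}=
\begin{cases}
\nu_{f,\alpha}-1,&\alpha\in\Z_{\geq1},\\
\nu_{f,\alpha},&\text{otherwise}.
\end{cases}
\]
They showed that $\nu_{f,\alpha}$ bounds the weight level of $f^{-\alpha}$ and the order of the pole of the archimedean zeta function at $-\alpha$. For large $\alpha$, it is the nilpotency index of the logarithm of the monodromy on the corresponding eigenspace of the nearby cycles.

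Removing finitely many non-zero fibers of $f$ does not change these invariants. We therefore assume, except in subsection \ref{singular}, that \emph{our functions have no critical value other than $0$}.

\vspace{0.5em}

Let $g$ be a second such function, on $Y$, and consider $f+g$ on $X\times Y$. One calls $g$ \emph{Euler-homogeneous} if $\chi(g)=g$ for some vector field $\chi$. In that case Saito \cite[Theorem 0.8]{Sai94} proved that
\begin{equation}\label{eq:saito}
m_{f+g,\gamma}=\max\{m_{f,\alpha}+m_{g,\beta}-1\mid \alpha+\beta=\gamma,\ m_{f,\alpha}m_{g,\beta}\neq0\}.
\end{equation}
He also showed that \eqref{eq:saito} fails in general \cite[Example 4.8]{Sai94}. For the stable multiplicities, set
\begin{equation}\label{eq:rho}
\rho_\gamma=\max\{\tn_{f,\alpha}+\tn_{g,\beta}-1\mid \alpha+\beta=\gamma,\ \tn_{f,\alpha}\tn_{g,\beta}\neq0\}.
\end{equation}
It is proved in \cite{LY26} that $\tn_{f+g,\gamma}\leq\rho_\gamma$ always, with equality if $g$ is Euler-homogeneous. It is also observed there that equality holds in Saito's example. This leaves the following problem open.

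\begin{problem}\label{problem}
Does $\tn_{f+g,\gamma}=\rho_\gamma$ hold without Euler-homogeneity? If not, which part of this formula holds for arbitrary $f$ and $g$?
\end{problem}

The answer involves the relative scale of the two summands. Replacing $g$ by $cg$, with $c\in\C^*$, does not change $\rho_\gamma$. Our first result is that almost every such replacement makes the formula true.

\begin{theorem}\label{generic}
For arbitrary $f$ and $g$, there is a finite set $\Sigma\subset\C^*$ such that
\[
\tn_{f+cg,\gamma}=\rho_\gamma\qquad\text{for all }c\in\C^*\setminus\Sigma\text{ and all }\gamma\in\Q.
\]
\end{theorem}

Exceptional constants do occur, so the first question in Problem \ref{problem} has a negative answer.

\begin{theorem}\label{counterexample}
Let $Q=y_1^2+\dots+y_7^2$, let
\[
f=x^6+x^2Q+Q^3\qquad\text{on }X=\{27f\neq1\}\subset\mathbb A^8,
\]
and let $g$ be a copy of $f$ in new variables. Then $\rho_4=2$, while
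\[
\tn_{f+cg,4}=
\begin{cases}
2,&c\in\C^*\setminus\{-1\},\\
1,&c=-1.
\end{cases}
\]
For every $k\geq4$, the number $-4/k$ is a triple root of $b_{(f+g)^k}(s)$ and a double root of $b_{(f-g)^k}(s)$.
\end{theorem}

Since $g$ and $-g$ have the same power $b$-functions, no formula can express the stable multiplicities of a sum through the power $b$-functions of its summands.

\vspace{0.5em}

Next, we describe what holds for every $c$. Fix a class $C\in\Q/\Z$. To a function $\mu:\Q\to\N$ we attach the polygon
\[
\mathcal P_C(\mu)=\text{convex hull of }\bigcup_{\gamma\in C,\ \mu_\gamma\neq0}[\gamma,\infty)\times(-\infty,\mu_\gamma].
\]

\begin{theorem}\label{polygon}
For arbitrary $f$ and $g$, every $c\in\C^*$ and every $C\in\Q/\Z$, we have
\[
\mathcal P_C(\tn_{f+cg})=\mathcal P_C(\rho).
\]
\end{theorem}

The leftmost vertex of the polygon is visible in the ordinary Bernstein--Sato polynomial. This gives a part of \eqref{eq:saito} with no homogeneity assumption.

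\begin{corollary}\label{leading}
Let $\gamma$ be the least element of $C$ of the form $\alpha+\beta$ with $m_{f,\alpha}m_{g,\beta}\neq0$. Then $-\gamma$ is the largest root of $\tb_{f+g}$ in $-C$, and its multiplicity is given by \eqref{eq:saito}. If there is no such element, then $\tb_{f+g}$ has no root in $-C$.
\end{corollary}

The position of this root follows from \cite[(0.7)]{Sai94}; the new assertion is its multiplicity. We can also replace Euler-homogeneity by a topological condition.

\begin{proposition}\label{semisimple}
Suppose that $\tn_{g,\beta+1}=\tn_{g,\beta}$ whenever $\tn_{g,\beta}\neq0$. This holds if the monodromy of the vanishing cycle sheaf of $g$ is semisimple. Then $\tn_{f+g,\gamma}=\rho_\gamma$ for all $f$ and $\gamma$.
\end{proposition}

The proposition applies to semi-quasi-homogeneous singularities, and to irreducible plane curve singularities by \cite{Le72}. Such a singularity is Euler-homogeneous only when it is quasi-homogeneous \cite{KSai71}.

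The singular locus in Theorem \ref{counterexample} is a quadric cone, and we do not settle the following.

\begin{question}
Can exceptional constants occur when both $f$ and $g$ have isolated singularities?
\end{question}

Section \ref{preliminaries} expresses $\tn_{f,\alpha}$ as the nilpotency order of one element of a $D$-module. Section \ref{main} contains the proofs of the results above, followed by a version of Corollary \ref{leading} on singular varieties.

\begin{remark}
Our tools come from Saito's microlocal $b$-function \cite{Sai94}. Proposition \ref{order} is a microlocal form of the description of $\nu_{f,\alpha}$ by the $V$-filtration in \cite{LY26}. The isomorphism in Proposition \ref{tensor} is a form of the Thom--Sebastiani theorem of \cite{Sai94,MSS20}. We prove both in the form we need, since we must follow a particular section and the constant $c$. The multiplicative rule $b_{fg}=b_fb_g$ is due to Shi--Zuo \cite{SZ24} and Lee \cite{Lee24}. Tensoring submodules over a principal ideal domain, as in Proposition \ref{tensor}, is the technique used for that rule in \cite{SZ24}.
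\end{remark}

\section{Preliminaries for power $b$-functions}\label{preliminaries}

\subsection{Basics}

Let $A=\Gamma(X,\mathcal O_X)$ and $B=B_f=A[z,z^{-1}]\delta$. The symbol $\delta$ behaves like $e^{-f/z}$, and we write $\theta$ for $z\partial_z$. Explicitly, for a vector field $\xi$ and $a\in A$,
\begin{equation}\label{eq:action}
\xi(az^j\delta)=\xi(a)z^j\delta-a\xi(f)z^{j-1}\delta,\qquad
\theta(az^j\delta)=jaz^j\delta+afz^{j-1}\delta.
\end{equation}
The operators $z$ and $\theta$ commute with $D$, and $\theta z=z(\theta+1)$. In the usual notation for the graph embedding, $z=\partial_t^{-1}$ and $\theta=\partial_tt$. Put
\[
G=G_f=\sum_{j\geq0}z^jD[\theta]\delta.
\]
Then $B=\bigcup_kz^{-k}G$. We use the following known facts.

\begin{theorem}\label{known}
\noindent(a) \textup{(\cite{Mal75})} There is a $D[s]$-linear isomorphism $D[s]f^s\simeq D[\theta]\delta$ sending $f^s$ to $\delta$, where $s$ acts as $-\theta$.

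\noindent(b) \textup{(\cite{Kas76})} The roots of $b_f$ are negative rational numbers. Moreover, $D[s]f^s$ is finitely generated over $D$.

\noindent(c) \textup{(\cite{Sai94})} The minimal polynomial of $-\theta$ on $G/zG$ is $\tb_f$.
\end{theorem}

The finite generation in (b) uses our assumption on critical values.

\subsection{Characterization via eigenspaces}\label{eigenspaces}

By Theorem \ref{known}, the operator $\theta$ has a minimal polynomial on $z^jG/z^{j+1}G$, whose roots are rational and greater than $j$. Hence $B/z^kG$ is the direct sum of the generalized eigenspaces $(B/z^kG)_\alpha$ of $\theta$, and the $\alpha$-part is independent of $k$ for $k\geq\alpha$. We set
\[
\Phi^\alpha=\Phi_f^\alpha=(B/z^kG)_\alpha\quad(k\geq\alpha),\qquad \Phi=\bigoplus_{\alpha\in\Q}\Phi^\alpha.
\]
Only finitely many quotients $z^jG/z^{j+1}G$ contribute to $\Phi^\alpha$, so $N=\theta-\alpha$ is nilpotent on it. Multiplication by $z$ is an isomorphism $\Phi^\alpha\to\Phi^{\alpha+1}$ commuting with $D$ and $N$.

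Every $u\in B$ has components $u_\alpha\in\Phi^\alpha$. The map $u\mapsto u_\alpha$ is $D[\theta]$-linear, and $(zu)_{\alpha+1}=zu_\alpha$. Note that $\delta_\alpha=0$ for $\alpha\leq0$.

The module $\Phi^\alpha$ is the $\alpha$-th graded piece of the microlocal $V$-filtration. Therefore it is regular holonomic, and it corresponds to the generalized $e^{-2\pi i\alpha}$-eigenspace of the vanishing cycle sheaf of $f$. Up to a non-zero constant, $N$ corresponds to the logarithm of the unipotent part of the monodromy, see \cite{Kas83,Mal83} and \cite[\S2]{Sai94}.

\begin{definition}
For $u\in\Phi^\alpha$, let $\ord(u)$ be the least $r\in\N$ with $N^ru=0$.
\end{definition}

\begin{proposition}\label{order}
We have $\tn_{f,\alpha}=\ord(\delta_\alpha)$. The limit defining $\nu_{f,\alpha}$ is attained for all $k\geq\max\{1,\alpha\}$.
\end{proposition}

\begin{proof}
Put $e_k(\theta)=(\theta-1)\cdots(\theta-k)$. By \eqref{eq:action},
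\begin{equation}\label{eq:ek}
e_k(\theta)z^k\delta=f^k\delta.
\end{equation}
Fix $k\geq\max\{1,\alpha\}$, and let $p$ be the monic polynomial of least degree with $p(\theta)\delta\in z^kG$. The multiplicity of $\alpha$ as a root of $p$ is $\ord(\delta_\alpha)$.

Substituting $s=-1,\dots,-k$ in \eqref{eq:def} shows that $b_f^{(k)}$ vanishes at these points, because $f$ is not invertible. So $b_f^{(k)}(-\theta)=e_k(\theta)q(\theta)$ for a polynomial $q$. By Theorem \ref{known}(a) and \eqref{eq:ek}, there is $P\in D[\theta]$ with
\[
e_k(\theta)q(\theta)\delta=e_k(\theta)Pz^k\delta.
\]
The module $B$ has no $\C[\theta]$-torsion, as one sees from the lowest power of $z$ in \eqref{eq:action}. Hence $q(\theta)\delta\in z^kG$, and $p\mid q$.

Conversely, write $p(\theta)\delta=\sum_{j=k}^lP_jz^j\delta$ with $P_j\in D[\theta]$. By \eqref{eq:ek}, we get $e_l(\theta)p(\theta)\delta\in D[\theta]f^k\delta$. Thus $q\mid(e_l/e_k)p$. Since $e_l/e_k$ does not vanish at $\alpha$, the polynomials $p$ and $q$ have the same multiplicity there. Finally, $e_k$ has a simple root at $\alpha$ if $\alpha\in\Z_{\geq1}$, and does not vanish there otherwise.
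\end{proof}

Call a $D$-submodule $L\subset B$ a \emph{lattice} if it is stable under $z$ and $\theta$, and $z^kG\subset L\subset z^{-k}G$ for some $k$. Let $L^\alpha$ be its image in $\Phi^\alpha$, so that $L^\alpha=(L/z^kL)_\alpha$ for $k\gg0$. Then $\gr L=\bigoplus_\alpha L^\alpha$ is a graded $\C[z]$-module whose degrees are bounded below. Taking generalized eigenspaces is exact, and so
\begin{equation}\label{eq:gr}
L/z^kL=\gr L/z^k\gr L,\qquad \Phi=(\gr L)[z^{-1}].
\end{equation}

\begin{lemma}\label{monotone}
\noindent(a) We have $\tn_{f,\alpha}\leq\tn_{f,\alpha+1}$. The function $\tn_f$ is bounded, and its support consists of positive numbers in finitely many classes modulo $\Z$.

\noindent(b) The supports of $\tn_f$ and $m_f$ meet the same classes. In each such class they have the same least element $\alpha$, and $\tn_{f,\alpha}=m_{f,\alpha}$ for this $\alpha$.
\end{lemma}

\begin{proof}
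(a) The identity $f\delta=z\theta\delta$ gives $f\delta_{\alpha+1}=z(\alpha+N)\delta_\alpha$. If $\delta_\alpha\neq0$, then $\alpha>0$ and $\alpha+N$ is invertible. This proves the inequality. The rest follows from the isomorphisms $z:\Phi^\alpha\to\Phi^{\alpha+1}$ and Theorem \ref{known}(c).

(b) We have
\[
G^\alpha=\sum_{j\geq0}z^jD[\theta]\delta_{\alpha-j},\qquad (G/zG)_\alpha=G^\alpha/zG^{\alpha-1}.
\]
So, within a class, $\delta_\alpha$ and $(G/zG)_\alpha$ first become non-zero at the same $\alpha$, if they ever do. At that point $(G/zG)_\alpha=D[\theta]\delta_\alpha$, on which $N$ has nilpotency index $\ord(\delta_\alpha)$.
\end{proof}

\section{The Thom--Sebastiani property of power $b$-functions}\label{main}

\subsection{Motivations}

This subsection is not used in the proofs. One may think of $\tn_{f,\alpha}-1$ as the highest power of $\log z$ accompanying $z^\alpha$ in the expansions of the integrals $\int e^{-f/z}\omega$. For $f+cg$, one multiplies an expansion in $z$ by an expansion in $z/c$. The number $\rho_\gamma$ is the answer if nothing cancels, and nothing can cancel at a vertex of the Newton polygon of a product. Inside an edge, however,
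\[
(1+z\log z)(1+c^{-1}z\log z)=1+(1+c^{-1})z\log z+c^{-1}z^2\log^2z
\]
loses its middle term at $c=-1$.

For a counterexample, this cancellation must happen for all forms and all cycles at once. That is, $N\delta_{\alpha+1}$ should be a non-zero constant multiple of $z\delta_\alpha$. A leading term in the image of $N$ already appears in the examples of \cite{Sai21}. The exact proportionality is what we establish in subsection \ref{example}.

\subsection{Proof of $\tn_{f+cg,\gamma}=\rho_\gamma$ for general $c$}\label{positive}

Fix $c\in\C^*$ and put $h=f+cg$. Superscripts indicate the function to which $\delta$ belongs.

\begin{lemma}\label{jordan}
Let $N$ act nilpotently on two complex vector spaces, and by $N\otimes1+1\otimes N$ on their tensor product. For non-zero $u$ and $v$,
\[
\ord(u\otimes v)=\ord(u)+\ord(v)-1.
\]
\end{lemma}

\begin{proof}
Let $a=\ord(u)$ and $b=\ord(v)$. Then
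\[
N^{a+b-2}(u\otimes v)=\binom{a+b-2}{a-1}N^{a-1}u\otimes N^{b-1}v,
\]
which is non-zero and is killed by $N$.
\end{proof}

\begin{proposition}\label{tensor}
For each $\gamma$ there is an isomorphism, compatible with $N$,
\[
\Phi_h^\gamma\simeq\bigoplus_{0\leq\lambda<1}\Phi_f^\lambda\otimes_\C\Phi_g^{\gamma-\lambda},
\]
under which the $\lambda$-th component of $\delta^h_\gamma$ is the finite sum
\begin{equation}\label{eq:w}
w_{\lambda,\gamma}(c)=\sum_{i\geq0}c^i\,z^{-i}\delta^f_{\lambda+i}\otimes z^i\delta^g_{\gamma-\lambda-i}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the map
\[
B_f\otimes_\C B_g\to B_h,\qquad az^i\delta^f\otimes a'z^j\delta^g\mapsto c^{-j}aa'z^{i+j}\delta^h.
\]
By \eqref{eq:action}, it is $D$-linear and carries $\theta\otimes1+1\otimes\theta$ to $\theta$. It identifies $B_h$ with $B_f\otimes_RB_g$, where the variable of $R=\C[z]$ acts as $z$ on $B_f$ and as $cz$ on $B_g$.

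The modules $G_f$, $G_g$, $B_f$ and $B_g$ are torsion-free over the principal ideal domain $R$, hence flat. So $L=G_f\otimes_RG_g$ embeds in $B_h$. It is stable under $D$, $z$ and $\theta$, and it contains $G_h$. By Theorem \ref{known}(a) and (b), it is finitely generated over $D[z]$, so it lies in some $z^{-k}G_h$. Thus $L$ is a lattice.

By \eqref{eq:gr}, we have isomorphisms
\[
L/z^kL=(G_f/z^kG_f)\otimes_R(G_g/z^kG_g)=(\gr G_f\otimes_R\gr G_g)/z^k,
\]
compatible with $\theta$ and with varying $k$. In any fixed degree both sides stabilize, which gives $\gr L=\gr G_f\otimes_R\gr G_g$. Inverting $z$, we obtain
\begin{equation}\label{eq:phi}
\Phi_h=\Phi_f\otimes_R\Phi_g,\qquad (u\otimes v)_\gamma=\sum_{\alpha+\beta=\gamma}u_\alpha\otimes v_\beta\quad(u\in G_f,\ v\in G_g).
\end{equation}
Now use $\Phi_f=\bigoplus_{0\leq\lambda<1}\Phi_f^\lambda\otimes_\C\C[z,z^{-1}]$ and the relation $zu\otimes v=c\,u\otimes zv$.
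\end{proof}

When $\rho_\gamma>0$, call $(\alpha,\beta)$ a \emph{maximal pair} for $\gamma$ if it attains the maximum in \eqref{eq:rho}. Call it \emph{solitary} if, in addition, no pair $(\alpha+i,\beta-i)$ with $i\in\Z\setminus\{0\}$ is maximal.

\begin{proposition}\label{criterion}
Fix $\gamma\in\Q$. Then $\tn_{f+cg,\gamma}\leq\rho_\gamma$, with equality for all but finitely many $c\in\C^*$. If $\gamma$ has a solitary maximal pair, then equality holds for all $c\in\C^*$.
\end{proposition}

\begin{proof}
Put $r=\rho_\gamma$. By Proposition \ref{order} and Lemma \ref{jordan}, the operator $N^r$ kills every term of \eqref{eq:w}. This gives the inequality, so we may assume $r>0$.

The expression $N^{r-1}w_{\lambda,\gamma}(c)$ is a polynomial in $c$, with coefficients in a vector space that does not depend on $c$. By Lemma \ref{jordan}, the coefficient of $c^i$ is non-zero exactly when $(\lambda+i,\gamma-\lambda-i)$ is a maximal pair. Take $\lambda$ to be the fractional part of the first entry of a maximal pair. The polynomial is then non-zero, so it has finitely many zeros. If the pair is solitary, the polynomial is a monomial and has no zero in $\C^*$.
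\end{proof}

By Lemma \ref{monotone}(a), the function $\rho$ is bounded, satisfies $\rho_{\gamma-1}\leq\rho_\gamma$, and is supported on positive numbers in finitely many classes. Hence it has only finitely many \emph{jumps}, that is, numbers $\gamma$ with $\rho_{\gamma-1}<\rho_\gamma$.

\begin{proof}[Proof of Theorem \ref{generic}]
If $\rho_\gamma>0$, there is a jump $\gamma'\in\gamma-\N$ with $\rho_{\gamma'}=\rho_\gamma$. Then
\[
\tn_{h,\gamma'}\leq\tn_{h,\gamma}\leq\rho_\gamma=\rho_{\gamma'}.
\]
So equality at the jumps implies equality everywhere. By Proposition \ref{criterion}, each of the finitely many jumps excludes only finitely many $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon}]
Proposition \ref{criterion} gives $\mathcal P_C(\tn_h)\subseteq\mathcal P_C(\rho)$. It remains to prove $\tn_{h,\gamma}=\rho_\gamma$ when $(\gamma,\rho_\gamma)$ is a vertex of $\mathcal P_C(\rho)$.

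Suppose that $(\alpha,\beta)$ and $(\alpha+i,\beta-i)$ are both maximal for $\gamma$, with $i\in\Z\setminus\{0\}$. Using $(\alpha+i,\beta)$ and $(\alpha,\beta-i)$ in \eqref{eq:rho}, we find that $\rho_{\gamma+i}$ and $\rho_{\gamma-i}$ are positive, and that
\[
\rho_{\gamma+i}+\rho_{\gamma-i}\geq2\rho_\gamma.
\]
This is impossible at a vertex. Hence every maximal pair for $\gamma$ is solitary, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leading}]
By Theorem \ref{polygon}, either both $\tn_{f+g}$ and $\rho$ vanish on $C$, or their supports have the same least element in $C$ and they take the same value there. By Lemma \ref{monotone}(b), this least element is the number $\gamma$ in the statement. If $\alpha+\beta=\gamma$ and $\tn_{f,\alpha}\tn_{g,\beta}\neq0$, then $\alpha$ and $\beta$ are the least elements of the respective supports in their classes. The same holds with $m$ in place of $\tn$. Now apply Lemma \ref{monotone}(b) to $f$, $g$ and $f+g$.
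\end{proof}

\begin{proof}[Proof of Proposition \ref{semisimple}]
Let $(\alpha,\beta)$ be a maximal pair for a jump $\gamma$. If $\tn_{g,\beta-1}\neq0$, then $\tn_{g,\beta-1}=\tn_{g,\beta}$, and so $\rho_{\gamma-1}\geq\rho_\gamma$, a contradiction. Thus $\beta$ is the least element of the support of $\tn_g$ in its class. This applies to every maximal pair for $\gamma$, so they are all solitary. Equality therefore holds at every jump, and hence everywhere.

If the monodromy is semisimple, then $N=0$ on $\Phi_g$ and $\tn_{g,\beta}\leq1$ for all $\beta$. The hypothesis then follows from Lemma \ref{monotone}(a).
\end{proof}

\subsection{An exceptional constant}\label{example}

In this subsection, $f=x^6+x^2Q+Q^3$ with $Q=y_1^2+\dots+y_7^2$. We have
\[
\partial_xf=2x(3x^4+Q),\qquad \partial_{y_l}f=2y_l(x^2+3Q^2).
\]
The critical points with $x=0$ form the quadric cone $Z=\{x=Q=0\}$. The others satisfy $Q=-3x^4$ and $27x^6=-1$, so $f=1/27$ there. Thus $0$ is the only critical value on $X=\{27f\neq1\}$, and the critical locus is $Z$.

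\begin{lemma}\label{splitting}
There is a decomposition $\Phi^\alpha=\Phi_Z^\alpha\oplus\Phi_0^\alpha$ of $D$-modules, compatible with $z$ and $N$, such that $\Phi_0^\alpha$ is supported at the origin and $N=0$ on $\Phi_Z^\alpha$. Moreover, $\Phi_Z^\alpha=0$ unless $3\alpha\in\Z$.
\end{lemma}

\begin{proof}
Near a point of $Z\setminus\{0\}$, the functions $x$ and $Q$ are part of a coordinate system. As a function of these two coordinates, $f$ has an ordinary triple point, with tangent cone $Q(x^2+Q^2)=0$. Its monodromy has order $3$. Hence, away from the origin, $\Phi^\alpha$ corresponds to a local system on $Z\setminus\{0\}$ on which $N=0$, and which vanishes unless $3\alpha\in\Z$.

The link of the vertex of $Z$ is the Stiefel manifold of orthonormal $2$-frames in $\R^7$. It is simply connected and has the rational homology of $S^{11}$. So the local system is constant, and the intersection complex of $Z$ is $\C_Z[6]$. The only possible composition factors of the vanishing cycle sheaf are therefore $\C_Z[6]$ and the skyscraper sheaf $\C_0$. We have
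\[
\operatorname{Ext}^1(\C_Z[6],\C_0)=\operatorname{Hom}(\C[6],\C[1])=0,
\]
and $\operatorname{Ext}^1(\C_0,\C_Z[6])=0$ by duality.

It follows that $\Phi^\alpha$ splits canonically into a part $\Phi_Z^\alpha$ with factors of the first kind and a part $\Phi_0^\alpha$ with factors of the second kind. No non-zero submodule of $\Phi_Z^\alpha$ is supported at the origin. So the assertions about $\Phi_Z^\alpha$ follow from the first paragraph.
\end{proof}

Let $H^\alpha$ be the quotient of $\Phi_0^\alpha$ by the images of $\partial_x,\partial_{y_1},\dots,\partial_{y_7}$. By Kashiwara's equivalence, $\Phi_0^\alpha\simeq\C[\partial_x,\partial_y]\otimes H^\alpha$. Consequently, for $w\in\Phi_0^\alpha$,
\begin{equation}\label{eq:test}
w=0\quad\Longleftrightarrow\quad mw\text{ maps to }0\text{ in }H^\alpha\text{ for every }m\in\C[x,y].
\end{equation}
Write $[m]_\alpha$ for the image of $m\delta_\alpha$ under $\Phi^\alpha\to\Phi_0^\alpha\to H^\alpha$.

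The rotation field $\xi=\partial_{y_l}y_k-\partial_{y_k}y_l$ kills $\delta$, so $[\xi(m)]_\alpha=0$. By complete reducibility for $\mathfrak{so}_7$, the polynomials $\xi(m)$ and the monomials $x^iQ^j$ span $\C[x,y]$. It is therefore enough to consider $m=x^iQ^j$.

\begin{lemma}\label{recursion}
Let $m=x^iQ^j$, and put
\[
p=\frac32+\frac{i+j}{3},\qquad q=\frac52+\frac{i+4j}{6}.
\]

\noindent(a) $[m]_\alpha=0$ unless $\alpha\in(p+\N)\cup(q+\N)$.

\noindent(b) $N[m]_\alpha=0$ unless $\alpha\in(p+\N)\cap(q+\N)$. This intersection is contained in $\frac12+\Z$.

\noindent(c) $N[1]_{5/2}=\frac{15}{8}\,z[1]_{3/2}$.
\end{lemma}

\begin{proof}
Set $a=(i+1)/2$ and $b=j+7/2$, so that $p=(2a+b)/3$ and $q=(a+2b)/3$. Let $I(a,b)$ be the class of $m\delta$ in $B/(\partial_xB+\sum_l\partial_{y_l}B)$. Expanding $\frac12\partial_x(xm\delta)$, $\frac12\sum_l\partial_{y_l}(y_lm\delta)$ and $\theta(m\delta)$ gives
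\begin{align*}
3I(a+3,b)+I(a+1,b+1)&=az\,I(a,b),\\
I(a+1,b+1)+3I(a,b+3)&=bz\,I(a,b),\\
I(a+3,b)+I(a+1,b+1)+I(a,b+3)&=z\theta\,I(a,b).
\end{align*}
With $T=3\theta-a-b$, the solution of this system is
\begin{align*}
I(a+3,b)&=z(p-\theta)I(a,b),\\
I(a,b+3)&=z(q-\theta)I(a,b),\\
I(a+1,b+1)&=zT\,I(a,b).
\end{align*}
These relations hold for all $i,j\in\N$. We compute $I(a+3,b+3)$ by applying the first two once each, and also by applying the third three times. Using $\theta z=z(\theta+1)$, the results are $z^2(q-\theta)(p-\theta)I(a,b)$ and $z^3(T+2)(T+1)T\,I(a,b)$. Hence
\[
(\theta-p)(\theta-q)I(a,b)=z\,T(T+1)(T+2)I(a,b).
\]
Its image in $H^\alpha$ is the recursion
\begin{equation}\label{eq:rec}
(N+\alpha-p)(N+\alpha-q)[m]_\alpha=z\,T(T+1)(T+2)[m]_{\alpha-1},
\end{equation}
where $T$ acts on $H^{\alpha-1}$ as $3(N+\alpha-1)-a-b$.

The operator on the left is invertible for $\alpha\notin\{p,q\}$, and $[m]_\alpha=0$ for $\alpha\leq0$. This gives (a), by induction within each class modulo $\Z$.

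For (b), suppose that $\alpha$ is not in the intersection. Then neither is $\alpha-1$, so $N[m]_{\alpha-1}=0$ by induction. If $\alpha\notin\{p,q\}$, then \eqref{eq:rec} gives $N[m]_\alpha=0$. If $\alpha\in\{p,q\}$, then $p\neq q$, and $[m]_{\alpha-1}=0$ by (a). In this case the operator on the left of \eqref{eq:rec} is $N$ times an invertible operator, so again $N[m]_\alpha=0$.

The intersection is non-empty only if $q-p=(b-a)/3$ is an integer. Then $q=b-(q-p)$ lies in $\frac12+\Z$, which completes (b).

For (c), we have $(a,b,p,q)=(\frac12,\frac72,\frac32,\frac52)$. By (b), $N[1]_{3/2}=0$, so $T$ acts on $[1]_{3/2}$ as $\frac12$. Taking $\alpha=\frac52$ in \eqref{eq:rec} gives
\[
(N+1)N[1]_{5/2}=\frac12\cdot\frac32\cdot\frac52\,z[1]_{3/2}.
\]
Since $N$ kills the right-hand side, (c) follows.
\end{proof}

\begin{lemma}\label{nonzero}
We have $\delta_{3/2}\neq0$.
\end{lemma}

\begin{proof}
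By Lemma \ref{monotone}, it suffices to prove $b_f(-3/2)=0$. The function $f$ is positive on $\R^8\setminus\{0\}$. Take a smooth function $\varphi\geq0$ with small support, equal to $1$ near the origin, and put $J(s)=\int_{\R^8}f^s\varphi$.

For real $s<-1/2$, the bound $f\geq Q(x^2+Q^2)$ shows that $\int_\R f^s\,dx$ is at most a constant multiple of $Q^{3s+1}$. This function is locally integrable on $\R^7$ when $s>-3/2$. So $J(s)$ converges for $\operatorname{Re}s>-3/2$.

On the region $|x|\leq Q\leq1$ we have $f\leq3Q^3$. There, the integral of $f^{-3/2}$ over $x$ is at least a positive multiple of $Q^{-7/2}=|y|^{-7}$. Hence $J(s)\to\infty$ as $s$ decreases to $-3/2$.

Write $b_f(s)f^s=P(s)f^{s+1}$, and let $P(s)^*$ be the formal adjoint. Integration by parts for $\operatorname{Re}s\gg0$, followed by analytic continuation, gives
\[
b_f(s)J(s)=\int_{\R^8}f^{s+1}P(s)^*\varphi\qquad(\operatorname{Re}s>-3/2).
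\]
The right-hand side is bounded near $s=-3/2$. Thus $b_f(-3/2)=0$.
\end{proof}

We can now exhibit the cancellation.

\begin{proof}[Proof of Theorem \ref{counterexample}]
By Lemma \ref{splitting}, the element $N\delta_\alpha$ always lies in $\Phi_0^\alpha$, and so does $\delta_\alpha$ when $\alpha\in\frac12+\Z$. We may therefore test these elements by \eqref{eq:test}. In Lemma \ref{recursion} we have $p\geq\frac32$ and $q\geq\frac52$, and both inequalities are strict unless $m=1$. It follows that
\begin{gather}
N\delta_\alpha=0\quad\text{for }\alpha\notin\tfrac12+\Z,\label{eq:other}\\
\delta_{1/2}=0,\qquad N\delta_{3/2}=0,\qquad N\delta_{5/2}=\tfrac{15}{8}\,z\delta_{3/2}.\label{eq:half}
\end{gather}
Together with Lemma \ref{nonzero}, this shows that $\tn_{f,\alpha}$ equals $0,1,2$ for $\alpha=\frac12,\frac32,\frac52$ respectively, and is at most $1$ outside $\frac12+\Z$. Hence $\rho_4=2$.

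Now apply Proposition \ref{tensor} with $\gamma=4$. For $\lambda\neq\frac12$, we have $Nw_{\lambda,4}(c)=0$ by \eqref{eq:other}. The remaining component is
\[
w_{1/2,4}(c)=c\,z^{-1}\delta_{3/2}\otimes z\delta_{5/2}+c^2\,z^{-2}\delta_{5/2}\otimes z^2\delta_{3/2}.
\]
By \eqref{eq:half},
\[
Nw_{1/2,4}(c)=\tfrac{15}{8}\,c(1+c)\;z^{-1}\delta_{3/2}\otimes z^2\delta_{3/2}.
\]
So $\tn_{h,4}=2$ for $c\neq-1$, and $\tn_{h,4}\leq1$ for $c=-1$.

Finally, $w_{1/2,3}(c)=c\,z^{-1}\delta_{3/2}\otimes z\delta_{3/2}$ is non-zero, so $\tn_{h,4}\geq\tn_{h,3}\geq1$ for every $c$. The assertion on $b_{h^k}$ follows from $\nu_{h,4}=\tn_{h,4}+1$ and the stabilization in Proposition \ref{order}.
\end{proof}

\subsection{Generalization to singular varieties}\label{singular}

Dirks and Perlman \cite{DP26} defined microlocal $b$-functions on singular varieties, and proved that the minimal exponent is additive under Thom--Sebastiani sums. We extend this to the largest root in every class modulo $\Z$, together with its multiplicity.

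Let $V\subset X$ be an integral closed subvariety on which $f$ is non-zero and non-invertible. Let $M$ be its intersection cohomology $D$-module, and let $F\subset M$ be the lowest non-zero piece of the Hodge filtration. The rules \eqref{eq:action} make sense on $B=M[z,z^{-1}]\delta$. Put
\[
G=\sum_{j\geq0}z^jD[\theta]F\delta.
\]
Then $B=\bigcup_kz^{-k}G$, and $\tb_{(V,f)}$ is the minimal polynomial of $-\theta$ on $G/zG$. Its roots are rational, see \cite{DP26}.

We assume that $G$ is finitely generated over $D[z]$. This replaces the assumption on critical values. It holds after shrinking $X$ to a neighborhood of $f^{-1}(0)$, because $D[s]uf^s$ is coherent over $D$ near $f^{-1}(0)$ for every section $u$ of a regular holonomic module, see \cite{Gin86}. Let $W\subset Y$ and $g$ satisfy the same assumptions.

\begin{proposition}
Corollary \ref{leading} holds with $\tb_f$, $\tb_g$ and $\tb_{f+g}$ replaced by $\tb_{(V,f)}$, $\tb_{(W,g)}$ and $\tb_{(V\times W,f+g)}$.
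\end{proposition}

\begin{proof}
The intersection cohomology module of $V\times W$ and its lowest Hodge piece are the external products of those of $V$ and $W$. The construction of $\Phi$ and the proof of \eqref{eq:phi} use only the minimal polynomials on $G/zG$, the equality $B=\bigcup_kz^{-k}G$, torsion-freeness over $\C[z]$, and finite generation over $D[z]$. So \eqref{eq:phi} holds here, with $c=1$.

Let $u$ and $v$ run over $F\delta^f$ and its counterpart for $W$. As in Lemma \ref{monotone}(b), the largest root of $\tb_{(V,f)}$ in a class is $-\alpha$, where $\alpha$ is least in its class such that some $u_\alpha\neq0$. Its multiplicity is $\max_u\ord(u_\alpha)$. The same holds for $g$, and for $f+g$ with the elements $u\otimes v$.

If no $\gamma$ as in Corollary \ref{leading} exists, then all components of $u\otimes v$ in the class $C$ vanish by \eqref{eq:phi}. Otherwise, \eqref{eq:phi} gives $(u\otimes v)_{\gamma-j}=0$ for all integers $j\geq1$. In each non-zero term $u_\alpha\otimes v_\beta$ of $(u\otimes v)_\gamma$, both indices are the least ones in their classes. Hence different terms lie in different summands $\Phi_f^\lambda\otimes_\C\Phi_g^{\gamma-\lambda}$. Apply Lemma \ref{jordan} and take the maximum over $u$ and $v$.
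\end{proof}

\end{document}
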